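# Sharp error rates and fluctuations for the gossip process

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a gossip process, information spreads locally at constant speed and occasionally jumps to a random point. Barbour & Reinert showed that the informed proportion follows a fixed curve, up to a random time shift, with an error bounded by an unspecified negative power of the effective size $\Lambda$ of the space. We determine the best power. On a flat torus of dimension $d$, the uniform error left by the best time shift has exact order $\Lambda^{-1/2}$ if $d\le4$, $(\log\Lambda/\Lambda)^{1/2}$ if $d=5$, and $\Lambda^{-1+\cos(2\pi/(d+1))}$ if $d\ge6$. The rescaled error is asymptotically Gaussian for $d\le5$, and oscillates with $\log\Lambda$ for $d\ge6$. The upper bounds extend to homogeneous manifolds, with logarithmic factors and a term for curvature.

## 1. Introduction

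Aldous [1] proposed several models in which information passes mostly between neighbours, and now and then over long distances. Chatterjee & Durrett [5] analysed a continuous version on the two-dimensional torus. They proved that the informed proportion converges to a deterministic curve, once a random delay acquired at the start has been allowed for. Barbour & Reinert [3] extended this to all dimensions, and gave an error bound that is uniform in time.

We work in the setting of [3]. Let $C$ be a closed homogeneous Riemannian manifold of dimension $d$ and volume $L$. It carries a metric whose closed balls $\mathcal K(P,s)$ have a volume $v_s$ that does not depend on $P$. A contact made with $P$ at time $\tau$ creates an *island*, which at time $t$ is $\mathcal K(P,t-\tau)$. There is one initial contact at time $0$. If $V(t)$ is the volume of the union of the islands, further contacts are made at rate $\rho V(t)$, with independent uniformly distributed points. As in [3], we assume that, for some $v(\mathcal K),\gamma_g>0$ and $c_g<\infty$,
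$$\Bigl|\frac{v_s}{s^dv(\mathcal K)}-1\Bigr|\le c_g\bigl(s\{v(\mathcal K)/L\}^{1/d}\bigr)^{\gamma_g},\qquad s>0.\tag{1.1}$$
By a *flat torus* we mean $\mathbb R^d/L^{1/d}\mathbb Z^d$, with balls that are dilates of a fixed symmetric convex body. There (1.1) holds for every $\gamma_g$. Put
$$\lambda_0=(d!\,\rho\, v(\mathcal K))^{1/(d+1)},\qquad \Lambda=L\lambda_0^d/v(\mathcal K),\qquad C_d=d!/(d+1).$$

Let $W$ be the limit random variable of the associated branching process, and let $h(x)=1-\mathbb E\exp(-e^xW)$. The main theorem of [3] provides a random variable $U$, distributed as $\log W$, and some small $a_1,a_2>0$, such that
$$\mathbb P\Bigl[\sup_x\bigl|L^{-1}V(\lambda_0^{-1}\{\log\Lambda+x\})-h(x+\log C_d+U)\bigr|>4\Lambda^{-a_1}\Bigr]\le c\Lambda^{-a_2}.\tag{1.2}$$
The closest later work is that of Barbour & Röllin [4]. They condition on the history up to an intermediate time, and show that the time shift is then approximately normal, with mean and variance computable from the current state. Their theorem describes the uncertainty in the shift. To our knowledge, the size and nature of the error that no shift can remove have not been determined.

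Write $\alpha_d=\min\{1/2,\,1-\cos(2\pi/(d+1))\}$. Our results are the following.

* Under (1.1) alone, (1.2) holds for every $a_1<a^*:=\min\{\alpha_d,\gamma_g/d\}$ and every $a_2<2(a^*-a_1)$ (Theorem 3.4).
* On a flat torus, the error obeys a functional limit theorem in the uniform norm on the whole time axis. The limit is explicit, and changes its form at $d=5$ (Theorem 4.3).
* On a flat torus, the error after the best shift has the exact order stated in the abstract. Hence (1.2) is false for $a_1>\alpha_d$, however $U$ is chosen (Corollary 4.4).

In the model of [5], on an $N\times N$ torus with $\rho=N^{-\alpha}$ and $\alpha<3$, the exact order is thus $N^{-(1-\alpha/3)}$. We do not claim that the exponent $\gamma_g/d$ is optimal on curved manifolds, and we do not treat the small world processes of [3].

The proof of (1.2) in [3] estimates a conditional variance by intersecting forward and backward branching processes. We instead derive an exact Volterra equation for the total volume of the islands. It is driven by two noises, one from the times of the contacts and one from their positions. The second satisfies a contracting recursion, so it can be controlled even when the islands overlap heavily.

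From [3] we take the branching process, its diagonalization by roots of unity, and the device of bracketing it between time-changed copies. The three regimes for the fluctuations of the branching process itself are familiar from cyclic urns [11] and from general branching processes [7, 8]; what has to be shown here is how they pass through the nonlinear, spatial phase. Random initial conditions in fluid limits are discussed in [2], and Gaussian Volterra limits for epidemics with many initial infectives in [12]. The covariance of our spatial noise is a variant of that of the vacancy in a Boolean model [6].

Section 2 contains the growth and intersection estimates, and the coupling with the branching process. The law of large numbers is proved in Section 3, and the limit theorem and the lower bounds in Section 4.

## 2. The branching phase

From now on, times and radii are measured in units of $\lambda_0^{-1}$. Set
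$$r=d+1,\qquad n=\Lambda/d!,\qquad \ell=\log n,\qquad \omega=e^{2\pi i/r},\qquad\beta=\operatorname{Re}\omega,$$
$$\varepsilon=n^{-1/2}\ \ (d\le4),\qquad \varepsilon=(\ell/n)^{1/2}\ \ (d=5),\qquad \varepsilon=n^{\beta-1}\ \ (d\ge6).$$
The three cases correspond to $\beta<1/2$, $\beta=1/2$ and $\beta>1/2$. We assume throughout that $n$ is large. We write $\|\cdot\|_p$ for the norm in $L^p(\mathbb P)$, and $\lesssim$ for inequality up to a deterministic constant that does not depend on $n$ or on the time variables. We repeatedly use the weight $w(x)=e^{x/4}+e^{2x}$.

Let $\mu$ be the uniform probability measure on $C$. Put $\kappa(s)=s^d/d!$ and $\kappa_n(s)=n\mu(\mathcal K(P,s))$ for $s\ge0$, both being zero for $s<0$. By (1.1),
$$\delta:=\frac{\ell^d}n+\sup_{0<s\le2\ell}\Bigl|\frac{\kappa_n(s)}{\kappa(s)}-1\Bigr|\lesssim\frac{\ell^d}n+\ell^{\gamma_g}n^{-\gamma_g/d}.$$
On a flat torus the supremum vanishes. Write $\nu=n^{-1/2}+\delta$.

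Denote the contacts by $(\tau_j,P_j)$, $j\ge0$, with $\tau_0=0$, including those that land in covered territory. Let $F(t)$ be the covered fraction, with $F(t)=0$ for $t<0$. The number $N(t)$ of contacts in $(0,t]$ has intensity $nF(t)$. For $j\ge1$, the point $P_j$ has law $\mu$ given $\mathcal H_j:=\mathcal F_{\tau_j-}$, where $(\mathcal F_t)$ is the underlying filtration. Define
$$dM=dN-nF\,dt,\qquad b(t)=n^{-1}\sum_{j\ge0}\kappa(t-\tau_j),\qquad \eta=F-1+e^{-b},\qquad q(y)=e^{-y}-1+y.$$

The resolvent $R=\sum_{m\ge1}\kappa^{*m}$ vanishes for $t<0$, and
$$R(t)=\sum_{m\ge1}\frac{t^{mr-1}}{(mr-1)!}=\frac1r\sum_{z^r=1}ze^{zt}\in[0,e^t],\qquad t\ge0.$$

In the branching process $X^*$, there is one ancestor, and an individual of age $s$ gives birth at rate $\kappa(s)$. Let $\tau_j^*$ be the birth times, $I^*(t)=\sum_j\kappa(t-\tau_j^*)$ the birth intensity, and $M^*$ the compensated birth process. Then $I^*=R*(\delta_{\{0\}}+dM^*)$, where $\delta_{\{0\}}$ is the unit mass at $0$, so that $\mathbb EI^*=R$. If $z^r=1$, differentiation shows that
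$$W_z(t):=e^{-zt}\sum_{\tau_j^*\le t}\sum_{i=0}^d\frac{\{z(t-\tau_j^*)\}^i}{i!}=1+\int_0^te^{-zu}\,dM^*(u).$$
For $\operatorname{Re}z>1/2$, this martingale converges in $L^2$ to a limit $W_z$. The variable $W=W_1$ is the $W_*(\infty)$ of [3]. We quote two facts from [3, Section 2.1]:
$$h=1-e^{-g},\ \text{ where } g:=\kappa*h;\qquad \mathbb P[W\le y]\le e\exp\{-c(\log(1/y))^r\},\quad 0<y\le1,$$
for some $c>0$. In particular, $1/W$ has moments of all orders.

We have $0\le e^x-h(x)=\mathbb Eq(e^xW)\lesssim e^{2x}$ and $\kappa*e^x=e^x$. Hence $f=e^x-g$ satisfies $0\le f\lesssim e^{2x}$ and $f=\kappa*f+\kappa*q(g)$. Iterating, and using $\kappa^{*m}*e^{2x}=2^{-rm}e^{2x}$, gives the first of the relations
$$g=e^x-R*q(g),\qquad 0<g\le e^x,\qquad e^{-g(x)/8}\lesssim e^{-10x}.\tag{2.1}$$
The last holds because $g(x)\ge h(0)x^r/r!$ for $x\ge0$.

### 2.1 Growth bounds

We use the Burkholder–Rosenthal inequality [9]: for $p\ge2$ and a locally square integrable martingale $A$ starting from $0$,
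$$\bigl\|\sup|A|\bigr\|_p\lesssim\bigl\|\langle A\rangle_\infty^{1/2}\bigr\|_p+\bigl\|\sup|\Delta A|\bigr\|_p.\tag{2.2}$$

**Lemma 2.1.** *There is a random variable $K\ge1$, with $\|K\|_p\lesssim1$ for each $p$, such that, for $t\le2\ell$ and each fixed $p \ge 0$,*
$$b(t)\le Ke^{t-\ell},\qquad F(t)\le2Ke^{t-\ell},\qquad\sum_{\tau_j\le t}(1+t-\tau_j)^p\lesssim Ke^t.$$
*Also, $W$ has moments of all orders.*

*Proof.* Let $Z(t)=\sum_{\tau_j\le t}\sum_{i=0}^d(t-\tau_j)^i/i!$ and $K=\sup_{0\le t\le2\ell}e^{-t}Z(t)$. On $[0,2\ell]$ we have $nF\le(1+\delta)nb\le(1+\delta)Z$, and therefore
$$dZ=(Z-nb+nF)\,dt+dM\le(1+\delta)Z\,dt+dM.$$
Thus $e^{-(1+\delta)t}Z(t)\le1+\int_0^te^{-(1+\delta)u}dM(u)$. This martingale has jumps at most $1$ and predictable variation at most $2K$. Since $\delta\ell\le1$, (2.2) gives $\|K\|_p\lesssim1+\|K\|_p^{1/2}$. The norm is finite, because the intensity is at most $n$, and so $\|K\|_p\lesssim1$.

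The bounds on $b$ and $F$ are immediate. The third bound follows by partial integration from $N(s)+1\le Ke^s$. The same argument, applied to $X^*$ on finite intervals, gives the moments of $W$. ∎

### 2.2 Intersections of islands

Fix $t\le2\ell$. Let $\mathcal K_j=\mathcal K(P_j,t-\tau_j)$, taken to be empty if $\tau_j>t$, and write
$$k_j=\mu(\mathcal K_j),\quad Y_j=\bigcup_{i\le j}\mathcal K_i,\quad S_j=1-\mu(Y_j),\quad\Pi_j=\prod_{i\le j}(1-k_i),\quad D_j=\Pi_j-S_j.$$
Let $\Pi(t)$ and $D(t)$ be the final values of $\Pi_j$ and $D_j$.

Since $Q\in\mathcal K(P,s)$ is a symmetric relation, Fubini's theorem gives $\mathbb E[\mu(\mathcal K_j\cap A)\mid\mathcal H_j]=k_j\mu(A)$ for any set $A$ determined by $\mathcal H_j$. Hence $\zeta_j:=k_j\mu(Y_{j-1})-\mu(\mathcal K_j\cap Y_{j-1})$ satisfies
$$\mathbb E[\zeta_j\mid\mathcal H_j]=0,\qquad|\zeta_j|\le k_j,\qquad\mathbb E[\zeta_j^2\mid\mathcal H_j]\le k_j^2\min\{\mu(Y_{j-1}),S_{j-1}\}.\tag{2.3}$$
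Moreover $S_j=(1-k_j)S_{j-1}-\zeta_j$, so that
$$D_j=(1-k_j)D_{j-1}+\zeta_j,\qquad D_0=0.\tag{2.4}$$
Finally, $k_j\lesssim\ell^d/n\le\delta$, so $-\log\Pi=b(1+O(\delta))$. It follows that
$$\Pi\le e^{-b/2},\qquad|\eta-D|=|e^{-b}-\Pi|\lesssim\delta be^{-b/2}.\tag{2.5}$$

**Lemma 2.2.** *For all real $x$,*
$$\|\eta(\ell+x)\|_2\lesssim\nu\min\{e^x,e^{x/2}\}.\tag{2.6}$$
*If $t=\ell+x$ and $t'=t+\theta\le2\ell$, with $\delta\le\theta\le1$, then*
$$\|D(t)\Pi(t)^{-1/4}\|_2\lesssim n^{-1/2}e^{x/2},\qquad\|D(t')-D(t)\|_4\lesssim n^{-1/2}\theta^{1/2}w(x).\tag{2.7}$$
*The first bound in (2.7) holds for all $t\le2\ell$.*

*Proof.* For $x>\ell$, (2.6) follows from $|\eta|\le1$. For $x\le\ell$, Lemma 2.1 gives $\sum_jk_j^2\lesssim Ke^x/n$ and $\mu(Y_j)\le\min\{1,2Ke^x\}$. By (2.3) and (2.4),
$$\mathbb ED(t)^2\le\mathbb E\sum_j\zeta_j^2\lesssim n^{-1}e^x\min\{1,e^x\}.$$
Together with (2.5), this proves (2.6).

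Next, (2.3) and (2.4) give
$$\mathbb E[D_j^2\Pi_j^{-1/2}\mid\mathcal H_j]\le D_{j-1}^2\Pi_{j-1}^{-1/2}+2k_j^2(S_{j-1}/\Pi_{j-1})^{1/2}.$$
The sequence $S_j/\Pi_j$ is a non-negative martingale with mean $1$. By Doob's maximal inequality, $\|\max_j(S_j/\Pi_j)^{1/2}\|_{3/2}\lesssim1$. Summing over $j$ and using Hölder's inequality proves the first part of (2.7).

For the second part, let primes refer to time $t'$, and put $u_j=n^{-1}(1+t'-\tau_j)^d\,\mathbf 1[\tau_j\le t']$. Since $\theta\ge\delta$, we have $k_j'\lesssim u_j$ and $0\le k_j'-k_j\lesssim\theta u_j$. Hence
$$H:=\sum_j(k_j'-k_j)\lesssim\theta Ke^x.$$
The variable $\mu(\mathcal K_j'\cap Y_{j-1}')-\mu(\mathcal K_j\cap Y_{j-1})$ lies in $[0,k_j']$, and its centred version is $\zeta_j-\zeta_j'$. Its conditional mean is at most $k_j'-k_j+k_jH\lesssim\theta u_j(1+Ke^x)$. So, for $p=2,4$,
$$\sum_j\mathbb E[|\zeta_j'-\zeta_j|^p\mid\mathcal H_j]\lesssim\theta K^2n^{1-p}(e^x+e^{2x}).$$
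As $\theta\ge1/n$, (2.2) yields
$$\Bigl\|\max_j\Bigl|\sum_{i\le j}(\zeta_i'-\zeta_i)\Bigr|\Bigr\|_4\lesssim n^{-1/2}\theta^{1/2}w(x),\qquad\Bigl\|\max_j\Bigl|\sum_{i\le j}\zeta_i\Bigr|\Bigr\|_8\lesssim n^{-1/2}(1+e^{x/2}).$$
By Abel summation, the solution of a recursion of the form (2.4) is bounded by twice the largest absolute partial sum of its forcing terms. We apply this to (2.4) and to
$$D_j'-D_j=(1-k_j')(D_{j-1}'-D_{j-1})+(\zeta_j'-\zeta_j)-(k_j'-k_j)D_{j-1}.$$
This gives
$$|D(t')-D(t)|\le2\max_j\Bigl|\sum_{i\le j}(\zeta_i'-\zeta_i)\Bigr|+4H\max_j\Bigl|\sum_{i\le j}\zeta_i\Bigr|,$$
and Hölder's inequality completes the proof. ∎

**Lemma 2.3.** *There is a random variable $\Theta$, with $\|\Theta\|_2\lesssim\nu$, such that*
$$|\eta(\ell+x)|\le\Theta\bigl\{e^{-|x|/8}+e^{9x}e^{-b(\ell+x-1)/8}\,\mathbf 1[x\ge0]\bigr\},\qquad x\le\ell-1.$$
*On a flat torus, the processes $n^{1/2}\eta(\ell+\cdot)$ are tight for locally uniform convergence.*

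*Proof.* Consider the window $[\ell+k,\ell+k+1]$, for an integer $k\le\ell-1$. Let $\mathcal D_i$ be its grid of mesh $2^{-i}$, and choose $i_n$ so that $\delta\le2^{-i_n}<2\delta$. For $i\le i_n$, let $\Omega_{k,i}$ be the largest difference between the value of $D$ at a point of $\mathcal D_{i_n}$ and its value at the last point of $\mathcal D_i$ not to the right of it. Dyadic chaining and (2.7) give
$$\|\Omega_{k,i}\|_4\lesssim n^{-1/2}w(k)\sum_{i'>i}2^{i'/4-i'/2}\lesssim n^{-1/2}w(k)2^{-i/4},\qquad\Omega_{k,i_n}=0.$$
Both $\Pi$ and $1-F$ are non-increasing. So, between neighbours $t<t'$ of $\mathcal D_{i_n}$, the function $D$ leaves the interval spanned by $D(t)$ and $D(t')$ by at most
$$\Pi(t)-\Pi(t')\le2\Pi(t)H\lesssim\delta Ke^k\,\Pi(\ell+k).$$
On a flat torus, $\delta=o(n^{-1/2})$, and these bounds, with (2.5) and (2.6), prove tightness.

For $k<0$, take $i=0$. The supremum of $|\eta|$ over the window then has $L^2$ norm $\lesssim\nu e^{k/4}$.

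For $k\ge0$, take $i=\min\{i_n,20k\}$. Then $\|\Omega_{k,i}\|_2\lesssim n^{-1/2}e^{-k}$. By (2.7), the maximum of $|D|\Pi^{-1/4}$ over $\mathcal D_i$ has $L^2$ norm $\lesssim2^{10k}n^{-1/2}e^{k/2}$. Using (2.5), the supremum of $|\eta|$ over the window is therefore at most $\Omega_{k,i}+e^{-b(\ell+k)/8}J_k$, where $\|J_k\|_2\lesssim\nu e^{8k}$.

Now let $\Theta$ be a suitable multiple of the sum of the suprema for $k<0$, weighted by $e^{|k|/8}$, and of $\sum_{k\ge0}(e^{k/8}\Omega_{k,i}+e^{-9k}J_k)$. ∎

### 2.3 The coupling

**Lemma 2.4.** *The gossip process and $X^*$ can be constructed together so that*
$$\Bigl\|1+\int_0^\infty e^{-u}dM(u)-W\Bigr\|_2\lesssim(\ell/n)^{1/2}+\delta.$$
*On a flat torus, $M$ and $M^*$ are martingales in a common filtration. The contacts up to time $\ell$ are then among the births of $X^*$, and*
$$\mathbb E|I^*(t)-nF(t)|\lesssim e^{2t}/n,\qquad0\le t\le\ell.\tag{2.8}$$

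*Proof.* Let $\kappa^\dagger$ equal $\kappa_n$ on $[0,2\ell]$ and $\kappa$ afterwards. Let $X^\dagger$ be the branching process with birth rate $\kappa^\dagger$, having intensity $I^\dagger$ and martingale $M^\dagger$. Take a Poisson process with intensity $dt\,dy\,\mu(dP)$ on $[0,\infty)^2\times C$. Declare a point to be a contact if $y\le nF(t-)$, and a birth if $y\le I^\dagger(t)$. By induction over the points, $nF\le I^\dagger$ on $[0,2\ell]$.

On $[0,\ell]$, the function $f=\mathbb E(I^\dagger-nF)$ satisfies $f=\kappa_n*f+n\mathbb E(\sum_jk_j-F)$. By (2.3) and Lemma 2.1,
$$\mathbb E\Bigl(\sum_jk_j-F\Bigr)=\mathbb E\sum_jk_j\mu(Y_{j-1})\le\mathbb E\Bigl(\sum_jk_j\Bigr)^2\lesssim e^{2t}/n^2.$$
Since $(1+\delta)\int_0^\infty e^{-2s}\kappa(s)\,ds\le1/2$, it follows that $f(t)\lesssim e^{2t}/n$. For $t>\ell$, we use $\mathbb E|I^\dagger-nF|\lesssim e^{(1+\delta)t}+n$. Hence
$$\Bigl\|\int_0^\infty e^{-u}(dM-dM^\dagger)\Bigr\|_2^2=\int_0^\infty e^{-2u}\,\mathbb E|I^\dagger(u)-nF(u)|\,du\lesssim\ell/n.$$
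On a flat torus, $\kappa^\dagger=\kappa$, and we take $X^*=X^\dagger$.

In general, write the birth process of $X^\dagger$ as a unit rate Poisson process, evaluated at its compensator. Construct $X^*$ from the same Poisson process. Let $t^\dagger(a)$ and $t^*(a)$ be the inverses of the two compensators; both are predictable for this Poisson process. In this construction, increasing the birth rate makes every birth earlier. Multiplying $\kappa$ by $1\pm\delta$ simply speeds up time by $\lambda_\pm=(1\pm\delta)^{1/r}$. Thus $t^*/\lambda_+\le t^\dagger\le t^*/\lambda_-$, and
$$\Bigl\|\int_0^\infty e^{-u}(dM^\dagger-dM^*)\Bigr\|_2^2=\mathbb E\int_0^\infty(e^{-t^\dagger(a)}-e^{-t^*(a)})^2da\le\int_0^\infty(e^{-t/\lambda_+}-e^{-t/\lambda_-})^2R(t)\,dt\lesssim\delta^2.\qquad∎$$

## 3. The deterministic phase

### 3.1 Outline

Collect the sources of noise in the signed measure
$$dm=n^{-1}\delta_{\{0\}}+n^{-1}dM+\eta\,dt\qquad\text{on }[0,\infty).$$
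Since $F=b-q(b)+\eta$, the definition of $b$ gives the identity $b=\kappa*b+\kappa*(dm-q(b)\,dt)$. Hence $b=R*dm-R*q(b)$.

We separate the leading exponential from $R$. Define
$$G(t)=R(t)-e^t/r\quad(t\in\mathbb R),\qquad\Xi=G*dm,\qquad\widehat W=n\int_{[0,\infty)}e^{-u}\,dm(u).$$
The function $G$ is continuous. Both $|G|$ and $|G'|$ are at most $e^{\beta t}$ for $t>0$, and at most $e^t$ for $t<0$. We obtain
$$b(\ell+x)=r^{-1}\widehat We^x+\Xi(\ell+x)-(R*q(b))(\ell+x),\qquad x\in\mathbb R.\tag{3.1}$$
Apart from the term $\Xi$, this is a time shift of equation (2.1) for $g$. The task is therefore to bound $\Xi$, and to show that the equation is stable.

Taking Laplace transforms at $1$ in the identity for $b$ shows that
$$\widehat W=n\int_0^\infty e^{-u}q(b(u))\,du>0.$$
So $\widehat W$ is an explicit function of the contact times.

### 3.2 Calculations

**Lemma 3.1.** *We have $\|\widehat W-W\|_2\lesssim\nu\ell$. There is a random variable $\phi$, with $\|\phi\|_2\lesssim\varepsilon+\delta$, such that $|\Xi(\ell+x)|\le\phi\,w(x)$ for $x\le\ell-1$.*

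*Proof.* The first claim follows from Lemma 2.4, because $n\int_0^\infty e^{-u}\|\eta(u)\|_2\,du\lesssim\nu\ell$ by (2.6).

Let $t=\ell+x\le2\ell$ and $\bar\beta=\max\{\beta,1/2\}$. We bound the three parts of $\Xi(t)$ in turn. The atom contributes $n^{-1}|G(t)|\le n^{-1}e^{\bar\beta t}\le\varepsilon e^{\bar\beta x}$. Since $\mathbb E[nF(u)]\lesssim e^u$, the martingale part has variance
$$\lesssim n^{-2}e^t\int_{-\infty}^tG(s)^2e^{-s}\,ds\lesssim\varepsilon^2e^{2\bar\beta x}.\tag{3.2}$$
Indeed, the integral is $\lesssim1$, $\lesssim\ell$ or $\lesssim e^{(2\beta-1)t}$, according as $\beta<1/2$, $\beta=1/2$ or $\beta>1/2$. Finally, with $\beta'=(1+\bar\beta)/2$, (2.6) gives
$$\|(G*\eta)(t)\|_2\lesssim\nu e^{\beta'x}\int|G(s)|e^{-\beta's}\,ds\lesssim\nu e^{\beta'x}.\tag{3.3}$$

The same bounds hold for the parts of $\Xi'=G'*dm$. On a unit interval, $\sup|\Xi|\le\int(|\Xi|+|\Xi'|)$. So the supremum of $|\Xi|$ over $[\ell+k,\ell+k+1]$ has $L^2$ norm $\lesssim(\varepsilon+\delta)(e^{k/2}+e^k)$. Let $\phi$ be the sum of these suprema, each divided by $w(k)$. ∎

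**Lemma 3.2.** *Let $K_1\ge1$. Suppose that, on $(-\infty,x_1]$, the functions $\chi$ and $f$ are continuous, with $0\le\chi\le\min\{1,K_1e^x\}$ and $|f|\le\phi_1w$. Then*
$$\Delta+R*(\chi\Delta)=f$$
*has exactly one continuous solution $\Delta=\mathcal S_\chi f$ that is $O(e^{x/4})$ at $-\infty$, and*
$$|\mathcal S_\chi f(x)|\lesssim K_1^2\phi_1(e^{x/4}+e^{4x}).$$
*For fixed $K_1$ and $\phi_1$, the solution depends continuously on $(\chi,f)$ under locally uniform convergence.*

*Proof.* Put $Tf=R*(\chi f)$ and $A(x)=\int_{-\infty}^x\chi$, so that $e^{A(x)}\le e(1+K_1e^x)$. Since $R(t)\le e^t$, induction gives, for $j\ge1$,
$$e^{-x}|T^jf(x)|\le\frac{A(x)^{j-1}}{(j-1)!}\int_{-\infty}^x\chi(u)e^{-u}|f(u)|\,du\le4K_1\phi_1w(x)\frac{A(x)^{j-1}}{(j-1)!}.$$
Thus $\sum_{j\ge0}(-T)^jf$ converges, solves the equation, and satisfies the stated bound. The difference of two solutions is fixed by $(-T)^j$ for every $j$, and so vanishes. Continuity follows by dominated convergence, applied to each term and then to the series. ∎

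**Lemma 3.3.** *For $y>0$, possibly random, put $Q=c(K+y)^2(\phi+|\widehat W/r-y|)$ and $\psi(x)=Q(e^{x/4}+e^{4x})$, with $c$ a sufficiently large constant. Let $x_*$ be the largest $x\le\ell-1$ with $\psi(x)\le1$. Then*
$$|b(\ell+x)-g(x+\log y)|\le\psi(x),\qquad x\le\ell-1,\tag{3.4}$$
*and, for all real $x$,*
$$|F(\ell+x)-h(x+\log y)|\lesssim(1+y^{-10})\bigl\{(Q+\Theta)e^{-|x\wedge x_*|/8}+n^{-10}\bigr\}.\tag{3.5}$$

*Proof.* Write $g_y=g(\cdot+\log y)$ and $\Delta=b(\ell+\cdot)-g_y$. Subtracting the shifted form of (2.1) from (3.1) gives
$$\Delta+R*(\chi\Delta)=\Xi(\ell+\cdot)+(\widehat W/r-y)e^x,\qquad\chi=\int_0^1q'(g_y+s\Delta)\,ds.\tag{3.6}$$
For $x\le\ell-1$, we have $|\Delta|\le(K+y)e^x$ and $0\le\chi\le\min\{1,(K+y)e^x\}$. Lemmas 3.1 and 3.2 now give (3.4).

For $x\le x_*$, we have $|\Delta|\le1$, and so
$$|F(\ell+x)-h(x+\log y)|\le e\,\psi(x)e^{-g_y(x)}+|\eta(\ell+x)|.$$
By (2.1), $e^{-g_y(x)/8}\lesssim\min\{1,y^{-10}e^{-10x}\}$. Also $b(\ell+x-1)\ge g_y(x-1)-1$. With Lemma 2.3, this proves (3.5) for $x\le x_*$.

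Both $F$ and $h$ are non-decreasing and at most $1$. So, for $x>x_*$, the left side of (3.5) exceeds its value at $x_*$ by at most $e^{-g_y(x_*)}$. If $x_*<\ell-1$, this equals $\psi(x_*)e^{-g_y(x_*)}$, which has just been bounded. Otherwise it is $\lesssim y^{-10}n^{-10}$. ∎

We can now prove the law of large numbers, stated in the original units.

**Theorem 3.4.** *Let a $d$-dimensional gossip process satisfy (1.1). On a suitably enlarged probability space, there is a random variable $U$, distributed as $\log W$, such that, for each $1\le p<2$ and all large $\Lambda$,*
$$\Bigl\|\sup_x\bigl|L^{-1}V(\lambda_0^{-1}\{\log\Lambda+x\})-h(x+\log C_d+U)\bigr|\Bigr\|_p\le c\Bigl\{\Lambda^{-\alpha_d}+\frac{\log\Lambda}{\Lambda^{1/2}}+\frac{(\log\Lambda)^{1+\gamma_g}}{\Lambda^{\gamma_g/d}}\Bigr\},$$
*where $c=c(p,d,c_g,\gamma_g)$. In particular, (1.2) holds whenever $0<a_1<a^*=\min\{\alpha_d,\gamma_g/d\}$ and $0<a_2<2(a^*-a_1)$.*

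*Proof.* Take $U=\log W$, with $W$ as in Lemma 2.4, and apply (3.5) with $y=W/r$. Since $\log\Lambda=\ell+\log d!$, the left side of (3.5) is the difference in the theorem, after a translation of $x$. The variables $K$, $W$ and $1/W$ have bounded moments of all orders. By Lemmas 2.3 and 3.1 and Hölder's inequality, the supremum thus has $L^p$ norm $\lesssim\varepsilon+\nu\ell$, which gives the first claim. The second follows from Markov's inequality, with $p$ close to $2$. ∎

## 4. The fluctuations

In this section, $C$ is a flat torus. We rescale space so that $C=\mathbb R^d/n^{1/d}\mathbb Z^d$. The ball $\mathcal K(0,s)$ in $\mathbb R^d$ then has Lebesgue measure $\kappa(s)$. All limits are taken as $n\to\infty$.

Define the time shift $\sigma=\ell-\log(\widehat W/r)$. To use martingales, we need a version of it that is known early. Put
$$t_1=\ell^{1/2},\qquad\sigma_0=\ell-\log(W_1(t_1)/r),$$
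resetting $\sigma_0$ to $\ell$ if $|\sigma_0-\ell|>\ell/4$. Then $\sigma_0$ is $\mathcal F_{t_1}$-measurable, $\sigma-\ell$ is tight, and $\sigma-\sigma_0\to0$ in probability.

By Lemma 3.3 and (2.5), $F(\sigma_0+\cdot)\to h$ and $\Pi(\sigma_0+\cdot)\to e^{-g}$, locally uniformly in probability. Also $F(\sigma_0+u)\le K_0e^u$ for all $u$, with $K_0$ tight. Since $\sup_{t\le2\ell}|M(t)|=o_P(n)$, Lemma 2.1 then shows that, for continuous $f$ of polynomial growth,
$$n^{-1}\sum_{\tau_j<\sigma_0+u}f(\tau_j-\sigma_0)\to\int_{-\infty}^uf(s)h(s)\,ds\quad\text{in probability}.\tag{4.1}$$

We use the martingale central limit theorem [10, Chapter 5] in the following form. Consider locally square integrable vector martingales that start from $0$. Suppose that their final predictable covariations converge in probability to a constant matrix $\Sigma$, and that their jumps are bounded by predictable processes whose suprema tend to $0$ in probability. Then their final values converge in law to $\mathcal N(0,\Sigma)$.

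Our martingales start at time $t_1$. The theorem thus also applies conditionally on $\{W_1(t_1)\in I\}$, for any interval $I$ that is a continuity set of positive probability for $W$. Hence the Gaussian limits below are independent of $W$.

### 4.1 The noise in low dimensions

Let $\operatorname{ov}(v;a,a')$ be the Lebesgue measure of $\mathcal K(0,a)\cap\mathcal K(v,a')$ in $\mathbb R^d$, and put
$$\Gamma(v)=\Gamma(v;x,x')=\int_{-\infty}^{x\wedge x'}h(u)\operatorname{ov}(v;x-u,x'-u)\,du.$$
Let $\mathcal E$ be a centred Gaussian process with covariance
$$\mathbb E\,\mathcal E(x)\mathcal E(x')=e^{-g(x)-g(x')}\int_{\mathbb R^d}\{e^{\Gamma(v)}-1-\Gamma(v)\}\,dv.\tag{4.2}$$
The next proof shows that $\mathcal E$ exists and has a continuous version. Since $\Gamma\le g(x)$ and $\int\operatorname{ov}(v;a,a')\,dv=\kappa(a)\kappa(a')$, we have $\mathbb E\,\mathcal E(x)^2\lesssim\min\{e^{2x},e^x\}$. So $G*\mathcal E$ is well defined. For $d\le4$, let
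$$\mathcal X(x)=\int_{\mathbb R}G(x-u)\sqrt{h(u)}\,d\mathcal B(u),$$
where $\mathcal B$ is a two-sided Brownian motion. We take $W$, $\mathcal E$ and $\mathcal B$ to be independent.

**Lemma 4.1.** *If $d\le4$, then, for locally uniform convergence,*
$$\bigl(W,\ n^{1/2}\eta(\sigma+\cdot),\ n^{1/2}\Xi(\sigma+\cdot)\bigr)\Rightarrow(W,\ \mathcal E,\ \mathcal X+G*\mathcal E).$$

*Proof.* Let $\Xi^M=n^{-1}G*dM$. The processes $n^{1/2}\eta(\ell+\cdot)$ and $n^{1/2}\Xi^M(\ell+\cdot)$ are tight, by Lemma 2.3 and by (3.2) and its analogue for the derivative. We first identify their joint limit, for which it suffices to consider finitely many times $t=\sigma_0+x$.

By (2.4), $D(t)=\Pi(t)\sum_j\zeta_j/\Pi_j$, and by (2.5), $\eta-D=o_P(n^{-1/2})$. The terms with $\tau_j\le t_1$ contribute $\lesssim Ke^{t_1}\ell^d/n$ to $D(t)$. With $\beta_0=\max\{\beta,0\}<1/2$, the atom and the interval $[0,t_1]$ contribute $\lesssim Ke^{t_1}e^{\beta_0t}/n$ to $n^{-1}G(t)+\Xi^M(t)$. Both contributions are $o_P(n^{-1/2})$. It remains to consider the martingales, indexed by $s\ge t_1$,
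$$A_x(s)=n^{1/2}\sum_{t_1<\tau_j\le s}\frac{\zeta_j}{\Pi_j},\qquad\widetilde A_x(s)=n^{-1/2}\int_{t_1}^sG(\sigma_0+x-u)\,dM(u),$$
where $\zeta_j$ and $\Pi_j$ are evaluated at $t=\sigma_0+x$.

Their jumps have predictable bounds that are $\lesssim n^{-1/2}\ell^d/\Pi(t)$ and $\lesssim n^{-1/2}e^{\beta_0t}$, and these tend to $0$ in probability. By (2.3), $\langle A_x,\widetilde A_{x'}\rangle=0$. By dominated convergence,
$$\langle\widetilde A_x,\widetilde A_{x'}\rangle_\infty=\int_{t_1-\sigma_0}^\infty G(x-u)G(x'-u)F(\sigma_0+u)\,du\to\mathbb E\,\mathcal X(x)\mathcal X(x').$$

For $\langle A_x,A_{x'}\rangle$, consider a contact at time $\sigma_0+u$. Let $Y,S,\Pi$ be the values of $Y_j,S_j,\Pi_j$ just before it, and let $k$ be the measure of the new island, all evaluated at $t$. Primes refer to $t'=\sigma_0+x'$. Put $S^v=\mu\{P:P\notin Y,\ P+v\notin Y'\}$. By Fubini's theorem, $n^2$ times the conditional covariance of the new $\zeta$ and $\zeta'$ is $\int\operatorname{ov}(v;x-u,x'-u)(S^v-SS')\,dv$. Therefore
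$$\langle A_x,A_{x'}\rangle_\infty=\int_{t_1-\sigma_0}^{x\wedge x'}\!\int_{\mathbb R^d}F(\sigma_0+u)\operatorname{ov}(v;x-u,x'-u)\frac{S^v-SS'}{\Pi\,\Pi'(1-k)(1-k')}\,dv\,du.\tag{4.3}$$

Now $S^v$ is the fraction left uncovered by the translates, by the $P_j$, of the sets $\mathcal K(0,t-\tau_j)\cup\mathcal K(-v,t'-\tau_j)$. These have $\mu$-measure
$$k_j^v=k_j+k_j'-n^{-1}\operatorname{ov}(v;t-\tau_j,t'-\tau_j).$$
The relations (2.3) and (2.4) hold for these sets too, for $\tau_j>t_1$. The earlier sets have total measure $o_P(1)$, and $\mathbb E\sum_j(k_j^v)^2\lesssim\ell^{2d+1}/n$. Hence $S^v-\prod(1-k_j^v)\to0$ in probability. Similarly, $S-\Pi\to0$ and $S'-\Pi'\to0$.

By (4.1), the fraction in (4.3) thus converges in probability to $e^{\Gamma_u(v)}-1$, where $\Gamma_u$ is defined like $\Gamma$, but with upper limit $u$. The integrand is bounded by a tight multiple of the integrable function $e^u\operatorname{ov}(v;x-u,x'-u)$. So (4.3) converges in probability to
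$$\int_{\mathbb R^d}\int_{-\infty}^{x\wedge x'}\frac{\partial\Gamma_u(v)}{\partial u}\,(e^{\Gamma_u(v)}-1)\,du\,dv=\int_{\mathbb R^d}(e^\Gamma-1-\Gamma)\,dv.$$
Since $\Pi(\sigma_0+x)\to e^{-g(x)}$, the martingale central limit theorem gives
$$(W,\ n^{1/2}\eta(\sigma+\cdot),\ n^{1/2}\Xi^M(\sigma+\cdot))\Rightarrow(W,\mathcal E,\mathcal X).$$

Finally, consider $n^{1/2}G*\eta$. The part of the integral over a bounded range around $\sigma$ is a continuous functional of $n^{1/2}\eta(\sigma+\cdot)$. By (2.6), the rest tends to $0$ in probability as the range grows, locally uniformly in $x$ and uniformly in $n$. ∎

### 4.2 The noise in high dimensions

**Lemma 4.2.** *Let $d\ge5$, and put $\mathcal Z=n^{-1}e^{\omega\sigma}\{1+\int_0^\ell e^{-\omega u}dM(u)\}$. Then, locally uniformly in $x$,*
$$\Xi(\sigma+x)=\tfrac2r\operatorname{Re}(\omega\mathcal Ze^{\omega x})+o_P(\varepsilon),\qquad\eta(\sigma+x)=o_P(\varepsilon).$$
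*If $d=5$, then $(W,\mathcal Z/\varepsilon)\Rightarrow(W,\mathcal N)$, where $\mathcal N$ is independent of $W$ and rotationally symmetric complex normal, with $\mathbb E|\mathcal N|^2=1$. If $d\ge6$, then*
$$\mathcal Z/\varepsilon-W_\omega(r/W)^\omega n^{i\operatorname{Im}\omega}\to0\quad\text{in probability},$$
*and $W_\omega\ne0$ almost surely.*

*Proof.* Here $\nu=o(\varepsilon)$. So $\eta$ and $G*\eta$ are negligible, by Lemma 2.3 and by (3.3) and its analogue for the derivative.

Take $\beta''=0$ if $d=5$, and $\max\{1/2,\cos(4\pi/r)\}<\beta''<\beta$ if $d\ge6$. For bounded $t-\ell$, consider the kernel
$$G(t-u)-\tfrac2r\operatorname{Re}(\omega e^{\omega(t-u)})\mathbf 1[u\le\ell].$$
Both it and its $t$-derivative are $\lesssim e^{\beta''(\ell-u)}$ for $u\le\ell$, and $\lesssim e^{\ell-u}$ for $u>\ell$. As in the proof of Lemma 3.1, its integral against $n^{-1}(\delta_{\{0\}}+dM)$ has local supremum $O_P(n^{-1/2}+n^{\beta''-1})=o_P(\varepsilon)$. This proves the first claim.

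Let $d=5$. Since $\|1+\int_0^{t_1}e^{-\omega u}dM\|_2\lesssim\ell^{1/4}$, it suffices to consider
$$(n\ell)^{-1/2}\int_{t_1}^\ell e^{\omega(\sigma_0-u)}\,dM(u).$$
Its jumps are at most $(n\ell)^{-1/2}e^{\sigma_0/2}$, which tends to $0$ in probability. Its predictable covariations with its conjugate and with itself are
$$\frac1\ell\int_{t_1}^\ell e^{\sigma_0-u}F(u)\,du\qquad\text{and}\qquad\frac1\ell\int_{t_1}^\ell e^{\sigma_0-u}F(u)\,e^{2i(\sigma_0-u)\operatorname{Im}\omega}\,du.$$
With probability tending to one, $e^{\sigma_0-u}F(u)=re^{-u}nF(u)/W_1(t_1)$ for all $u$. Also $I^*(u)-We^u/r=(G*(\delta_{\{0\}}+dM^*))(u)$. So (2.8) and the calculation in (3.2) give
$$\mathbb E|re^{-u}nF(u)-W|\lesssim e^{u-\ell}+(1+u)^{1/2}e^{-u/2},\qquad 0\le u\le\ell.$$
The two covariations therefore tend to $1$ and $0$, and the martingale central limit theorem applies.

Let $d\ge6$. By Lemma 2.4,
$$\Bigl\|1+\int_0^\ell e^{-\omega u}dM-W_\omega\Bigr\|_2^2\lesssim\frac1n\int_0^\ell e^{(2-2\beta)u}du+\int_\ell^\infty e^{(1-2\beta)u}du\lesssim n^{1-2\beta}\to0.$$
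Since $n^{-1}e^{\omega\sigma}=n^{\omega-1}(r/\widehat W)^\omega$, the stated convergence follows.

Finally, decompose $W_\omega(t)$ according to the children of the ancestor, and pass to the limit in $L^1$. This gives $W_\omega=\sum_je^{-\omega s_j}W_\omega^{(j)}$, where the $s_j$ form a Poisson process of intensity $\kappa$, and the $W_\omega^{(j)}$ are independent copies of $W_\omega$. As $\mathbb EW_\omega=1$ and $\int\kappa=\infty$, the law of $W_\omega$ is infinitely divisible with infinite Lévy measure. Such a law has no atoms [13, Theorem 27.4]. ∎

### 4.3 The limit theorem and the exact order

Write $\mathcal S=\mathcal S_h$ for the solution operator of Lemma 3.2 with $\chi=h$. For $d\ge5$, let $\Psi=e^{-g}\mathcal S[e^{\omega\,\cdot}]$. The rescaled error is $\Phi_\Lambda=\varepsilon^{-1}\{F(\sigma+\cdot)-h\}$. In the original units,
$$\Phi_\Lambda(x)=\varepsilon^{-1}\Bigl\{L^{-1}V\bigl(\lambda_0^{-1}\{\log\Lambda-\log C_d-\log\widehat W+x\}\bigr)-h(x)\Bigr\}.$$
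We regard it as an element of $C_0(\mathbb R)$, with the uniform norm.

**Theorem 4.3.** *For the gossip process on a flat torus, the following hold as $\Lambda\to\infty$.*

1. *If $d\le4$, then $(\widehat W,\Phi_\Lambda)\Rightarrow(W,\Phi)$, where*
$$\Phi=\mathcal E+e^{-g}\,\mathcal S[\mathcal X+G*\mathcal E]$$
*is a centred Gaussian process independent of $W$.*
2. *If $d=5$, then $(\widehat W,\Phi_\Lambda)\Rightarrow(W,\tfrac13\operatorname{Re}(\mathcal N\Psi))$, with $\mathcal N$ as in Lemma 4.2.*
3. *If $d\ge6$, then*
$$\sup_x\Bigl|\Phi_\Lambda(x)-\tfrac2r\operatorname{Re}\bigl\{\omega W_\omega(r/W)^\omega\,e^{i\ell\sin(2\pi/r)}\,\Psi(x)\bigr\}\Bigr|\to0\quad\text{in probability}.$$

*Proof.* Apply Lemma 3.3 with $y=\widehat W/r$. The variables $y$, $1/y$, $Q/\varepsilon$ and $\Theta/\varepsilon$ are tight, and $x_*\to\infty$ in probability. By (3.5), $\sup_{|x|>x_0}|\Phi_\Lambda(x)|\to0$ in probability as first $n$ and then $x_0$ tend to infinity. It is thus enough to prove locally uniform convergence.

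Let $\Delta=b(\sigma+\cdot)-g$. By the definition of $\eta$ and by (3.6),
$$\varepsilon\Phi_\Lambda=e^{-g}(1-e^{-\Delta})+\eta(\sigma+\cdot),\qquad\Delta=\mathcal S_\chi[\Xi(\sigma+\cdot)],$$
where $\chi$ is now translated to the origin $\sigma$. By (3.4), $\Delta=O_P(\varepsilon)$ locally uniformly, and so $\chi\to q'(g)=h$. The pair $(\chi,\varepsilon^{-1}\Xi(\sigma+\cdot))$ satisfies the hypotheses of Lemma 3.2 with tight constants $K_1,\phi_1$, on half lines that increase to $\mathbb R$ in probability.

From any sequence of values of $n$, choose a subsequence along which these constants converge in law, jointly with the quantities in Lemma 4.1 or Lemma 4.2. If $d\ge6$, arrange also that $n^{i\operatorname{Im}\omega}$ converges. By Skorokhod's representation and the continuity in Lemma 3.2, $\Delta/\varepsilon$ converges to the image under $\mathcal S$ of the limit of $\varepsilon^{-1}\Xi(\sigma+\cdot)$. This gives all three statements. For the second, note that $\omega\mathcal N$ has the same law as $\mathcal N$. ∎

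**Corollary 4.4.** *On a flat torus, let*
$$\mathfrak D_\Lambda=\inf_{u\in\mathbb R}\ \sup_x\bigl|L^{-1}V(\lambda_0^{-1}\{\log\Lambda+x\})-h(x+u)\bigr|.$$
*Then both $\mathfrak D_\Lambda/\varepsilon$ and $\varepsilon/\mathfrak D_\Lambda$ are tight as $\Lambda\to\infty$. In particular, if $a_1>\alpha_d$, the probability in (1.2) tends to $1$ for every choice of $U$.*

*Proof.* We have $\mathfrak D_\Lambda=\inf_u\|\varepsilon\Phi_\Lambda+h-h(\cdot+u)\|_\infty\le\varepsilon\|\Phi_\Lambda\|_\infty$, which gives the upper bound.

Only values of $u$ with $|h(u)-h(0)|\le2\varepsilon\|\Phi_\Lambda\|_\infty$ matter in the infimum. From its definition, $h$ has $h'>0$ and bounded $h''$. These values of $u$ are therefore $O_P(\varepsilon)$, and
$$\mathfrak D_\Lambda/\varepsilon=\operatorname{dist}(\Phi_\Lambda,\mathbb Rh')+o_P(1).$$
It remains to show that the limits in Theorem 4.3 stay away from the line $\mathbb Rh'$. Let $Tf=R*(hf)$, so that $I+T$ inverts $\mathcal S$. Differentiating (2.1) gives $(I+T)g'=e^x$. Note also that $h'=e^{-g}g'$.

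Let $d\ge5$. If $\operatorname{Re}(z\Psi)=ah'$, for $z\in\mathbb C$ and $a\in\mathbb R$, then multiplying by $e^g$ and applying $I+T$ gives $\operatorname{Re}(ze^{\omega x})=ae^x$ for all $x$. This forces $z=0$. By compactness, $\operatorname{dist}(\operatorname{Re}(z\Psi),\mathbb Rh')\ge c|z|$ for some $c>0$. The lower bound follows, because $\mathcal N$ and $W_\omega(r/W)^\omega$ are almost surely non-zero.

Let $d\le4$. On the event that $\Phi=ah'$ for some $a$, the same operations give
$$\mathcal X=ae^x-G*\mathcal E-(I+T)(e^g\mathcal E).$$
On this event, $\mathcal X(1)-e\mathcal X(0)$ equals a fixed measurable function of $\mathcal E$. But it is independent of $\mathcal E$, and normal with variance
$$\int\{R(1-u)-eR(-u)\}^2h(u)\,du>0.$$
The event therefore has probability zero, and $\operatorname{dist}(\Phi,\mathbb Rh')>0$ almost surely. ∎

**Remark 4.5.** On a flat torus, Lemma 3.1 gives $\widehat W-W=O_P(\Lambda^{-1/2}\log\Lambda)$. For $d\ge6$, this is $o_P(\varepsilon)$, so the shift $U=\log W$ of Theorem 3.4 itself attains the exact order. For $d\le5$, we have shown that $U$ attains it up to a logarithmic factor, and that $\log\widehat W$ attains it exactly.
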